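\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
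\newcommand{\z}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A Universal Threshold for First Passage Times of\\ $d$-Dimensional Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a supercritical branching random walk in $\R^d$ with centered, non-lattice jumps that satisfy a mild non-degeneracy condition. We prove that, conditioned upon survival, its first passage time to a target $A$ is within $O(1)$ of the first time $n$ at which the expected number of particles in $A$ reaches $n$. The error is tight uniformly over all unions of unit balls. The jumps need no symmetry, no exponential moment, and no regularity of their tails; a stretched exponential moment of any index suffices. For jumps with a suitable density, a version with an entropy weight covers all Borel targets. As an application we settle three conjectures of Blanchet--Zhang (2024): the first is true, while each of the other two misses an unbounded term. The proof replaces the second moment method by two entropy inequalities for exchangeable random variables.
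\end{abstract}

\tableofcontents

\section{Introduction and main contribution}

We study the time that a branching random walk in $\R^d$ needs to reach a target of arbitrary shape. The \textit{branching random walk} (BRW) starts from one particle at the origin. In each generation, every particle is replaced by $i$ children with probability $p_i$, and each child is displaced from its parent by a copy of a random vector $\bxi$. All these choices are independent. We assume that $\rho:=\sum_i ip_i>1$, and write $Z_n(A)$ for the number of particles of generation $n$ in a Borel set $A$. The \textit{first passage time} (FPT) to $A$ is
$$\tau_A:=\min\{n\geq 1:Z_n(A)>0\}.$$

When $d=1$ and $A$ is a half-line, locating $\tau_A$ amounts to locating the maximum $M_n$ of generation $n$. If the jumps admit a critical exponential tilt, then $M_n=c_1n-\frac{3}{2c_2}\log n+O_\p(1)$ for suitable constants $c_1,c_2$ \cite{ABR,Aidekon,BDZ,HuShi}, in parallel with Bramson's theorem for branching Brownian motion (BBM) \cite{Bramson}. Without such a tilt the answer is different. The logarithmic term may depend on a tail exponent \cite{BHM,ChenHou}, and for stretched exponential or regularly varying tails the maximum grows faster than linearly \cite{Durrett,DGH,Gantert}. Each of these regimes has its own proof and its own regularity hypotheses. Tightness around the median can be obtained by softer arguments \cite{BramsonZeitouni}, but these do not locate the median.

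In higher dimensions the answer also depends on the target. For BBM and a fixed ball, it follows from work on the Fisher--KPP equation \cite{Gartner,RRR}; see \cite{HamelRossi} for unbounded initial supports and \cite{Hu} for a recent lattice version. The exterior of a large ball corresponds to the maximal norm, which was studied for BBM in \cite{KLZ,Mallein} and for spherically symmetric BRW in \cite{BG}. Motivated by shortest paths in polymer networks \cite{ZMBC}, Blanchet, Cai, Mohanty, and Zhang \cite{BCMZ} considered the FPT of a BRW to the unit ball $B_x$ centered at $(x,0,\dots,0)$. Blanchet and Zhang \cite{BZ} then determined it up to a tight error. In the spherically symmetric case their result reads
\begin{equation}\label{eq:BZ}
\tau_{B_x}=\frac{x}{c_1}+\frac{d+2}{2c_1c_2}\log x+O_\p(1).
\end{equation}
They asked what happens when the shape of the target varies, and stated conjectures for many balls, for expanding balls, and for shrinking balls.

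In this paper, we show that the dependence on the target, on the dimension, and on the jump law is governed by a single rule:
\begin{quote}
\textit{the target is first hit, up to a tight error, at the first time $n$ at which it contains $n$ particles on average.}
\end{quote}
The rule involves no rate function and no distinguished direction. It reduces the first passage problem to the computation of one probability for an ordinary random walk. It remains valid for jumps without any exponential moment, for which the usual change of measure is unavailable.

\subsection{Statement of the main results}

Let $\bS_n=\bxi_1+\dots+\bxi_n$ be a random walk whose increments are distributed as $\bxi$, so that $\E[Z_n(A)]=\rho^n\p(\bS_n\in A)$. Let $S$ be the survival event. Consider the following assumptions:
\begin{itemize}
\item[(A1)] $\sum_i i^2p_i<\infty$;
\item[(A2)] $\E[\exp((\log_+\n{\bxi})^\beta)]<\infty$ for some $\beta>2$;
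\item[(A3)] $\E[\bxi]=\z$, and $|\E[e^{\mathrm i\by\cdot\bxi}]|<1$ for all $\by\neq\z$;
\item[(A4)] $\p(\bxi\in \Pi)<1/\rho$ for every hyperplane $\Pi$ that bounds a closed half-space containing the support of $\bxi$.
\end{itemize}
Assumption (A2) holds if $\E[\exp(\n{\bxi}^a)]<\infty$ for some $a>0$. Assumption (A4) holds if $\bxi$ has a density, or if its support is contained in no half-space. It cannot be dropped; see Section \ref{sec:assumptions}.

Call a nonempty Borel set $A\subseteq\R^d$ \textit{thick} if it is a union of open or closed balls of radius one. Define
\begin{equation}\label{eq:tA}
t_A:=\min\{n\geq 1:\E[Z_n(A)]\geq n\}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume (A1)--(A4). Conditioned upon survival,
$$\tau_A=t_A+O_\p(1)$$
uniformly over thick targets. More precisely, for every $\ee>0$ there is $K$ such that every thick $A$ satisfies $t_A<\infty$,
\begin{equation}\label{eq:main}
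\p(\tau_A\leq t_A-K\mid S)\leq\ee,\qquad\text{and}\qquad \p(Z_n(A)=0\mid S)\leq\ee\quad\text{for all }n\geq t_A+K.
\end{equation}
\end{theorem}

A target that is not thick is hit by particles lying deeper behind the front, and this changes the rule. To treat such targets we assume:
\begin{itemize}
\item[(A5)] $\bxi$ has a density $f$, and there is $C$ such that $f(\by)\leq C\,\p(\n{\bxi-\by}\leq C)$ for all $\by$.
\end{itemize}
This holds for bounded densities that are compactly supported or radially nonincreasing. Let $Q_\bz:=\bz+[0,1)^d$ for $\bz\in\Z^d$, write $|A|$ for Lebesgue measure, and put
$$\Phi(s):=s\log(e/s),\qquad \Phi(0):=0.$$

\begin{theorem}\label{thm:borel}
Assume (A1)--(A3) and (A5). The conclusion of Theorem \ref{thm:main} holds uniformly over all Borel sets $A$ with $|A|>0$, if $t_A$ is replaced by
$$t_A^*:=\min\Big\{n\geq1:\sum_{\bz\in\Z^d}\E[Z_n(Q_\bz)]\,\Phi(|A\cap Q_\bz|)\geq n\Big\}.$$
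\end{theorem}

Both theorems come from an estimate for soft targets. Given a Borel function $\varphi:\R^d\to[0,1]$, mark each particle independently with probability given by the value of $\varphi$ at its location. Let $u_n^\varphi(\by)$ be the probability that the BRW started from $\by$ has a marked particle in generation $n$. Define
\begin{equation}\label{eq:Theta}
\Theta_n(\varphi):=\frac{\rho^n}{n}\,\E[\Phi(\varphi(\bS_n))],
\end{equation}
so that $\Theta_n(\bone_A)=\E[Z_n(A)]/n$. We say that $\varphi$ is \textit{$\theta$-regular} if it takes values in $(0,1]$ and $\log\varphi$ is $\theta$-Lipschitz.

\begin{theorem}\label{thm:soft}
Assume (A1) and (A2), and fix $\theta>0$. There are $C,K_1,c>0$ such that for all $n\geq1$ and all $\theta$-regular $\varphi$, with $\Theta=\Theta_n(\varphi)$:
\begin{itemize}
\item[(i)] if $\Theta\leq1$, then $u_n^\varphi(\z)\leq C\,\Theta\log^3(e/\Theta)$;
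\item[(ii)] if $\Theta\geq K_1$, then $u_n^\varphi(\z)\geq c$.
\end{itemize}
\end{theorem}

We next make the threshold explicit in the setting of \eqref{eq:BZ}. Write $\xi$ for the first coordinate of $\bxi$, and consider the assumption:
\begin{itemize}
\item[(A6)] $d\geq2$, the law of $\bxi$ is spherically symmetric, and there are $c_1,c_2>0$ such that $\E[e^{\lambda\xi}]<\infty$ for $\lambda$ near $c_2$, $\ \rho\,\E[e^{c_2\xi}]=e^{c_1c_2}$, and $\E[\xi e^{c_2\xi}]=c_1\E[e^{c_2\xi}]$.
\end{itemize}

\begin{corollary}\label{coro:formula}
Assume (A1) and (A6). Conditioned upon survival, and uniformly over thick $A$ as $\dist(\z,A)\to\infty$,
\begin{equation}\label{eq:formula}
\tau_A=-\frac{1}{c_1c_2}\log\int_A\n{\by}^{-\frac{d+2}{2}}e^{-c_2\n{\by}}\dd\by+O_\p(1).
\end{equation}
\end{corollary}

For $A=B_x$ this is \eqref{eq:BZ}. For the exterior of a ball of radius $x$ it gives $\frac{x}{c_1}-\frac{d-4}{2c_1c_2}\log x$, in agreement with \cite{BG,Mallein}. The next result concerns the three families of targets in Section 5.3 of \cite{BZ}.

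\begin{corollary}\label{coro:conj}
Assume (A1) and (A6), and condition upon survival. The following hold as $x\to\infty$.
\begin{itemize}
\item[(i)] Fix $L>0$. If $A$ is a union of $c(x)\geq1$ disjoint unit balls centered on $\{x\}\times\{\by\in\R^{d-1}:\n{\by}\leq L\sqrt x\}$, then
$$\tau_A=\frac{x}{c_1}+\frac{d+2}{2c_1c_2}\log x-\frac{1}{c_1c_2}\log c(x)+O_\p(1).$$
\item[(ii)] If $A$ is the ball of radius $R\geq1$ centered at $(x,0,\dots,0)$, and $x-R\to\infty$, then
$$\tau_A=\frac{x-R}{c_1}+\frac{d+2}{2c_1c_2}\log(x-R)-\frac{d-1}{2c_1c_2}\log\min\{R,x-R\}+O_\p(1).$$
\item[(iii)] Assume also (A5). If $A$ is the ball of radius $r\in[e^{-\sqrt x},1/3]$ centered at $(x,0,\dots,0)$, then
$$\tau_A=\frac{x}{c_1}+\frac{d+2}{2c_1c_2}\log x+\frac{d\,|\log r|-\log|\log r|}{c_1c_2}+O_\p(1).$$
\end{itemize}
\end{corollary}

Part (i) proves Conjecture 1 of \cite{BZ}, with no restriction on $c(x)$. The formula in their Conjecture 2 lacks the last logarithmic term in (ii), and fails whenever $R$ and $x-R$ tend to infinity. The formula in their Conjecture 3 lacks the term $\log|\log r|$, and fails whenever $r\to0$ in the range of (iii).

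In dimension one, Theorem \ref{thm:main} gives a centering for the maximum that does not require any knowledge of the form of the tails.

\begin{corollary}\label{coro:max}
Assume (A1)--(A4) with $d=1$, and let $m_n:=\sup\{x:\p(\bS_n\geq x)\geq n\rho^{-n}\}$. For every $\ee>0$ there is $K$ such that $\p(m_{n-K}\leq M_n\leq m_{n+K}\mid S)\geq1-\ee$ for all large $n$.
\end{corollary}

\begin{remark}
Since we allow all targets, (A2) and (A4) concern all directions. Results for one fixed direction, such as \cite{Aidekon} and Theorem 2 of \cite{BZ}, ask for an exponential moment in that direction but ask less in the others. Also, our results concern tightness only, and we do not identify limit laws.
\end{remark}

\subsection{Outline of the proof}

\textbf{Where the factor $n$ comes from.}
In dimension one and under an exponential tilt, a path contributes to the maximum essentially only if it stays below the segment joining its endpoints. About one of its $n$ cyclic rotations does so. This explanation is due to McDiarmid \cite{McDiarmid} and Addario-Berry and Reed \cite{ABR}. For a general target and general jumps there is no segment to stay below, and the relevant function of the path is not additive, so the rotation argument does not apply. What survives is that the increments of a random walk conditioned on its endpoint are exchangeable. We use this through Han's entropy inequality \cite{Han}, once in each direction.

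\textbf{An almost conserved entropy.}
Fix $n$ and $\varphi$, and write $u_m=u_m^\varphi$. We let the last $n-k$ generations act through the true hitting probability and the first $k$ generations through their mean:
\begin{equation}\label{eq:aJ}
a_k:=\rho^k\,\E[u_{n-k}(\bS_k)],\qquad J_k:=\frac{\rho^k}{k}\,\E[\Phi(u_{n-k}(\bS_k))].
\end{equation}
The mass $a_k$ interpolates between the hitting probability $a_0$ and the first moment $a_n$. We have $J_n=\Theta_n(\varphi)$, and for bounded $k$ the quantity $J_k$ is small if and only if $a_0$ is small. We show by Han's inequality that $J_k\geq J_{k+1}$ up to errors controlled by the numbers $a_k/k$. One should think of $\log(e/u_{n-k})$ as a depth behind the front. Then $J_k$ is a coordinate-free version of the weighted first moment used in the study of the Fisher--KPP equation \cite{HNRR}. The weight $\Phi$ is consistent with the $\log\log$ shift for small initial data studied in \cite{MRR}.

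\textbf{A ballot estimate without a change of measure.}
It remains to bound the masses from above. Let $\Lambda_k$ be the logarithm of the smoothed mean density of generation $k$. Han's inequality also shows that $\Lambda_k/k$ is a supermartingale along the random walk run backwards from its endpoint. This is analogous to Hamilton's gradient estimate for the heat equation \cite{Hamilton}, and to the martingale proof of the ballot theorem of Tak\'acs \cite{Takacs}. From it we derive a ballot estimate for $\Lambda_k$ with perturbed barriers. As in \cite{BDZ}, one barrier is imposed by the starting point and another by the target. The outcome is that $\sum_k(a_k/k)^3$ is bounded when $\Theta_n(\varphi)\leq1$. A quantitative form of this bound gives Theorem \ref{thm:soft}(i), and the same bound controls the errors in the proof of Theorem \ref{thm:soft}(ii).

\textbf{From soft targets to sets.}
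We replace a set by a function that decays exponentially with the distance to it. Under (A4), a Harnack inequality for the random walk shows that this changes $\Theta_n$ only by a constant factor and an exponentially small error.

\medskip
\textbf{Notation.} We write $X\ll Y$ if $X\leq CY$, and $X\asymp Y$ if $X\ll Y\ll X$. Implicit constants, and the constants $C,c>0$, may vary from line to line. They may depend on the law of the BRW and on fixed parameters such as $\theta$, but never on the time or on the target. Bold symbols are vectors, $\n{\cdot}$ is the Euclidean norm, and $x_\pm:=\max\{\pm x,0\}$. Once and for all we fix $\gamma$ and $\alpha$ with
\begin{equation}\label{eq:exponents}
\tfrac13<\gamma<\tfrac12,\qquad \gamma\beta>1,\qquad 0<\alpha<1,\qquad\gamma(2+\alpha)<1.
\end{equation}
Appendix \ref{app:notation} lists frequently used notation.

\textbf{Outline of the paper.} Section \ref{sec:prelim} contains the entropy inequalities and the ballot estimate. The two parts of Theorem \ref{thm:soft} are proved in Sections \ref{sec:UB} and \ref{sec:LB}. Section \ref{sec:FPT} deduces Theorems \ref{thm:main} and \ref{thm:borel}. Section \ref{sec:discussions} proves the corollaries and discusses examples. The Harnack inequality is proved in Appendix \ref{app:harnack}.

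\section{Preliminary results}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:LB} we assume only (A1) and (A2), and $\theta>0$ is fixed.

\subsection{The hitting recursion and Han's inequality}

Let $\sP g(\by):=\E[g(\by+\bxi)]$ and $F(s):=1-\sum_ip_i(1-s)^i$. Conditioning on the first generation gives
$$u_0^\varphi=\varphi,\qquad u_{m+1}^\varphi=F(\sP u_m^\varphi).$$
On $[0,1]$, both $F$ and $\Phi$ are increasing and concave, and they vanish at $0$. For $s,t\in[0,1]$, using (A1) for the second estimate,
\begin{gather}
(1-p_0)s\leq F(s)\leq\rho s,\qquad \rho s-F(s)\ll s^2,\label{eq:F}\\
t\,\Phi(s)\leq\Phi(ts)\leq\Phi(t)\Phi(s),\qquad \Phi(t)\leq2\sqrt t.\label{eq:Phi}
\end{gather}

\begin{lemma}[comparison]\label{lemma:comparison}
For Borel functions with values in $[0,1]$, the following hold.
\begin{itemize}
\item[(i)] If $\varphi\leq\sum_i\varphi_i$, then $u_n^\varphi\leq\sum_iu_n^{\varphi_i}$.
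\item[(ii)] If $L\geq1$ and $\sP\varphi\leq L\,\sP\varphi'$, then $u_n^\varphi\leq Lu_n^{\varphi'}$ for $n\geq1$.
\item[(iii)] If $\varphi$ is $\theta$-regular, then so are $u_n^\varphi$ and $\Phi\circ\varphi$.
\item[(iv)] $(1-p_0)^k\sP^ku_m^\varphi\leq u_{m+k}^\varphi\leq\rho^k\sP^ku_m^\varphi$.
\end{itemize}
\end{lemma}

\begin{proof}
An increasing concave function $G$ with $G(0)=0$ is subadditive, and $s\leq Lt$ implies $G(s)\leq LG(t)$ for $L\geq1$. This gives (i)--(iii) by induction. Part (iv) follows from \eqref{eq:F}.
\end{proof}

For a bounded random variable $W\geq0$, let $\Ent(W):=\E[W\log W]-\E[W]\log\E[W]$.

\begin{lemma}[Han's inequality \cite{Han}]\label{lemma:han}
Let $W\geq0$ be a bounded symmetric function of $\bxi_1,\dots,\bxi_k$, and let $W_j:=\E[W\mid\bxi_1,\dots,\bxi_j]$. Then $\Ent(W_j)/j$ is nondecreasing in $j\in\{1,\dots,k\}$.
\end{lemma}

\begin{proof}
The entropy of a function of independent variables is at most the sum of its expected entropies in each variable separately (Proposition 5.6 of \cite{Ledoux}). For the symmetric function $W_j$ this reads $\Ent(W_j)\leq j(\Ent(W_j)-\Ent(W_{j-1}))$.
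\end{proof}

\subsection{The mean density and its time reversal}

Define
$$\kappa(\by):=e^{-(\theta+1)\n{\by}},\qquad H_k(\by):=\rho^k\,\E[\kappa(\by-\bS_k)],\qquad \Lambda_k:=\log H_k.$$
The function $\Lambda_k$ is $(\theta+1)$-Lipschitz and is at most $k\log\rho$. The next lemma says that the region where $H_k$ is small carries little mass. It is the only place in the proof of Theorem \ref{thm:soft} where (A2) is used.

\begin{lemma}[volume bounds]\label{lemma:volume}
Uniformly in integers $k\geq0$ and real $t\geq0$,
\begin{gather}
\rho^k\,\p\big(\n{\bS_k}>e^{(k+t)^\gamma}\big)\ll e^{-k-t},\label{eq:tail}\\
\int\min\{H_k,1\}\dd\by\ll e^{dk^\gamma},\qquad \int\min\{H_k,e^{-t-(d+1)k^\gamma}\}\dd\by\ll e^{-t/2-k^\gamma}.\label{eq:volume}
\end{gather}
\end{lemma}

\begin{proof}
Put $s=k+t$ and $r=e^{s^\gamma}$. For $k\geq1$, a union bound and (A2) give
$$\p(\n{\bS_k}>r)\leq s\,\p(\n{\bxi}>r/s)\ll s\exp\big(-(s^\gamma-\log s)_+^\beta\big)\ll(e\rho)^{-s},$$
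because $\gamma\beta>1$. This proves \eqref{eq:tail}. Since also $\rho^k\int_{\n{\by}>r}\kappa\dd\by\ll e^{-s}$, we get $\int_{\n{\by}>2r}H_k\dd\by\ll e^{-s}$. Hence for every $\lambda>0$,
$$\int\min\{H_k,\lambda\}\dd\by\ll\lambda e^{dk^\gamma+dt^\gamma}+e^{-k-t}.$$
Both bounds in \eqref{eq:volume} follow.
\end{proof}

For $k\geq1$ we have $H_k(\by)=\rho\,\E[H_{k-1}(\by-\bxi)]$. Therefore
$$\sT_kg(\by):=\frac{\rho\,\E[H_{k-1}(\by-\bxi)\,g(\by-\bxi)]}{H_k(\by)}$$
defines a Markov kernel, which removes the last jump of a walk ending near $\by$. Given $n$ and a Borel function $\varphi:\R^d\to[0,1]$, define finite measures
\begin{equation}\label{eq:nu}
\nu_k(\mathrm d\by):=H_k(\by)\,u_{n-k}^\varphi(\by)\dd\by,\qquad0\leq k\leq n,
\end{equation}
and write $|\nu_k|$ for their total masses. From $u_{m+1}^\varphi\leq\rho\,\sP u_m^\varphi$ and a change of variables,
\begin{equation}\label{eq:duality}
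\int g\dd\nu_{k-1}\leq\int\sT_kg\dd\nu_k\qquad\text{for all }g\geq0.
\end{equation}
In particular $|\nu_{k-1}|\leq|\nu_k|$.

\begin{lemma}[one backward step]\label{lemma:step}
Fix $k\geq1$ and $\by\in\R^d$. Let $Y:=\Lambda_{k-1}(\by-\bxi)-\Lambda_k(\by)$, and let $\q$ be the probability measure with density $\rho e^Y$ with respect to $\p$. Then
\begin{equation}\label{eq:step}
\E_\q[e^{-Y}]=\rho\qquad\text{and}\qquad\E_\q[Y]\leq-\frac{\Lambda_k(\by)}{k}.
\end{equation}
Moreover, for each $L\geq1$ there is $c>0$ such that $\q(Y\leq-\frac12\log\rho)\geq c$ whenever $\Lambda_k(\by)\geq-Lk$.
\end{lemma}

\begin{proof}
The first identity is immediate, and it implies $\E_\q[Y_-]\leq\rho$. The variable $W=\rho^k\kappa(\by-\bS_k)/H_k(\by)$ is symmetric in the increments, has mean one, and is at most $\rho^k/H_k(\by)$. Its conditional expectation given $\bxi_1=\bxi$ is $\rho e^Y$. By Lemma \ref{lemma:han},
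$$k(\log\rho+\E_\q[Y])=k\Ent(W_1)\leq\Ent(W)\leq k\log\rho-\Lambda_k(\by),$$
which proves \eqref{eq:step}.

Suppose that $\Lambda_k(\by)\geq-Lk$. Then $\E_\q[Y_+]\leq L+\rho$, so $\q(Y\leq T)\geq1/2$ with $T=2(L+\rho)$. Choose $R$ such that
$$\p(\n{\bxi}>R)\leq\min\Big\{\frac{1}{4\rho e^T},\frac{1-\rho^{-1/2}}{2}\Big\}.$$
Then $\q(Y\leq T,\n{\bxi}>R)\leq1/4$, and so $\q(\n{\bxi}\leq R)\geq1/4$. Thus $\rho e^Y\geq1/4$ at some point of $\{\n{\bxi}\leq R\}$. As $Y$ is a Lipschitz function of $\bxi$, we get $\rho e^Y\geq e^{-2(\theta+1)R}/4$ on this whole ball. Finally $\E[e^Y]=1/\rho$, so Markov's inequality gives $\p(Y>-\frac12\log\rho)\leq\rho^{-1/2}$. Hence
$$\q\big(Y\leq-\tfrac12\log\rho\big)\geq\frac{e^{-2(\theta+1)R}}{4}\cdot\frac{1-\rho^{-1/2}}{2}.$$
This completes the proof.
\end{proof}

\subsection{A ballot estimate for general jumps}

Let $1\leq k_1\leq k_2\leq n$ and $L\geq1$. We call a real sequence $(b_k)_{k_1\leq k\leq k_2}$ an \textit{$L$-barrier} if
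\begin{equation}\label{eq:barrier}
\sum_{k_1<k\leq k_2}\ee_k^{(2+\alpha)/(1+\alpha)}\leq L,\qquad\text{where}\quad\ee_k:=|b_k-b_{k-1}|+\frac{(b_k)_-}{k}.
\end{equation}
By \eqref{eq:exponents}, we have $(1-\gamma)(2+\alpha)/(1+\alpha)>1$. So \eqref{eq:barrier} holds with a fixed $L$ if $\ee_k\ll k^{\gamma-1}$, and also if $\ee_k\ll(n-k+1)^{\gamma-1}$.

\begin{lemma}[ballot estimate]\label{lemma:ballot}
For every $L\geq1$ there is $K_2>0$ with the following property. Let $\nu_k$ be given by \eqref{eq:nu} for an arbitrary Borel function $\varphi:\R^d\to[0,1]$, and let $(b_k)$ be an $L$-barrier. Put $X_k:=\Lambda_k-b_k$ and
$$D_k:=\frac1k\int\big(1+(X_k)_+\big)\dd\nu_k,\qquad R_k:=\frac1k\int(K_2-X_k)_+\dd\nu_k.$$
Then, with an implicit constant that may depend on $L$,
$$D_{k_1}+\bigg(\sum_{k=k_1}^{k_2}\Big(\frac{|\nu_k|}{k}\Big)^3\bigg)^{1/3}\ll D_{k_2}+\sum_{k_1<k\leq k_2}R_k.$$
\end{lemma}

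\begin{proof}
Let $\chi(x)=x+x^{1-\alpha}$ for $x\geq1$, and extend $\chi$ affinely to a $C^1$ function on $\R$. It is concave, with $1\leq\chi'\leq2$. Put $\psi(x)=\chi(\max\{x,1\})$. Then $\psi$ is nondecreasing and $2$-Lipschitz, $\psi(x)\asymp1+x_+$, and
$$\psi(x)\leq\chi(x)+2(1-x)_+\leq\chi(x)+2e^{-x}.$$
We claim that for $k_1<k\leq k_2$, everywhere on $\R^d$,
\begin{equation}\label{eq:super}
\sT_k[\psi(X_{k-1})]+c\,\psi(X_k)^{-2}\leq\Big(1-\frac1k+\eta_k\Big)\psi(X_k)+C(K_2-X_k)_+,
\end{equation}
where $\eta_k:=C\big(\ee_k^{(2+\alpha)/(1+\alpha)}+k^{-1-\alpha/2}\big)$. Note that $\sum_k\eta_k\ll1$ and $\ee_k\leq L$.

Fix $\by$, put $x=X_k(\by)$, and use the notation of Lemma \ref{lemma:step}. At the point $\by$,
\begin{equation}\label{eq:drift}
\sT_k[\psi(X_{k-1})]\leq\E_\q[\psi(x+Y)]+2\ee_k,\qquad\E_\q[Y]\leq-\frac xk+\ee_k.
\end{equation}

Case (a): $x\geq K_2-1$, with $K_2$ large. Then $\Lambda_k(\by)\geq b_k\geq-Lk$, so the last part of Lemma \ref{lemma:step} applies. The variable $\chi(x)+\chi'(x)Y-\chi(x+Y)$ is nonnegative by concavity. On the event $Y\leq-\frac12\log\rho$ it is $\gg x^{-1-\alpha}$. Also $x\chi'(x)=\chi(x)-\alpha x^{1-\alpha}$. Combining these facts with \eqref{eq:step} and \eqref{eq:drift}, we find $\delta>0$, not depending on $K_2$, such that
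$$\sT_k[\psi(X_{k-1})]\leq\Big(1-\frac1k\Big)\psi(x)+\frac{x^{1-\alpha}}{k}+4\ee_k+2\rho e^{-x}-4\delta x^{-1-\alpha}.$$
We fix $K_2$ so that $2\rho e^{-x}\leq\delta x^{-1-\alpha}$ for $x\geq K_2-1$. For the other two error terms we use
$$\frac{x^{1-\alpha}}{k}\leq\delta x^{-1-\alpha}+Ck^{-1-\alpha/2}x,\qquad4\ee_k\leq\delta x^{-1-\alpha}+C\ee_k^{(2+\alpha)/(1+\alpha)}x.$$
Indeed, if the left side of the first inequality exceeds $\delta x^{-1-\alpha}$, then $x\gg\sqrt k$. If the left side of the second does, then $x\gg\ee_k^{-1/(1+\alpha)}$. Since $1\leq x\leq\psi(x)$, this proves \eqref{eq:super}.

Case (b): $x<K_2-1$. By \eqref{eq:drift} and $\E_\q[Y_-]\leq\rho$, we have $\E_\q[Y_+]\leq x_-+L+\rho$. So the left side of \eqref{eq:super} is at most
$$\psi(K_2)+2\E_\q[Y_+]+2L+c\ll1+x_-\leq(K_2-x)_+.$$
This proves the claim.

Now let $D_k':=\frac1k\int\psi(X_k)\dd\nu_k\asymp D_k$ and $O_k:=\frac1k\int\psi(X_k)^{-2}\dd\nu_k$. They are finite because $X_k$ is bounded above. Integrate \eqref{eq:super} against $\nu_k$, use \eqref{eq:duality}, and divide by $k-1$. This gives
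$$D_{k-1}'+cO_k\leq(1+2\eta_k)D_k'+CR_k,\qquad k_1<k\leq k_2.$$
Write $B=D_{k_2}+\sum_kR_k$. Iterating gives $\max_kD_k'\ll B$. Summing over $k$, and using $O_{k_1}\leq D_{k_1}'$, then gives $\sum_{k=k_1}^{k_2}O_k\ll B$. By H\"older's inequality, $(|\nu_k|/k)^3\leq(D_k')^2O_k$. The lemma follows.
\end{proof}

\section{Proof of the upper bound of the hitting probability}\label{sec:UB}

The following estimate is used in both parts of Theorem \ref{thm:soft}.

\begin{proposition}[mass estimate]\label{prop:mass}
Let $\varphi$ be $\theta$-regular with $\Theta:=\Theta_n(\varphi)\leq1$, and let $a_k$ be as in \eqref{eq:aJ}. For $1\leq k_0\leq n$,
$$\bigg(\sum_{k=k_0}^n\Big(\frac{a_k}{k}\Big)^3\bigg)^{1/3}\ll\Theta+e^{-k_0^\gamma/2}.$$
\end{proposition}

\begin{proof}
The function $u_{n-k}^\varphi$ is $\theta$-regular and $\kappa$ decays at rate $\theta+1$. Hence
$$|\nu_k|=\rho^k\,\E\Big[\int\kappa(\by)\,u_{n-k}^\varphi(\bS_k+\by)\dd\by\Big]\asymp a_k,$$
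and it suffices to estimate $|\nu_k|$. Let $n_1=\lceil n/2\rceil$. For $k\geq n_1$ we treat each unit cube of the target separately, with its own barrier. For $k\leq n_1$ we use one barrier for the whole target.

\textit{Step 1: decomposition into cubes.} Let $w_\bz=\sup_{Q_\bz}\varphi$ and $h_\bz=H_n(\bz)w_\bz$. Let $u_m^\bz$ and $\nu_k^\bz$ be the functions and measures associated with the target $w_\bz\bone_{Q_\bz}$. By Lemma \ref{lemma:comparison}(i), $\nu_k\leq\sum_\bz\nu_k^\bz$. Also $|\nu_k^\bz|\leq|\nu_n^\bz|\ll h_\bz$. Since $\Phi\circ\varphi$ is $\theta$-regular, we have $\sum_\bz\kappa(\bz-\by)\Phi(w_\bz)\ll\Phi(\varphi(\by))$, and therefore
\begin{equation}\label{eq:cubes}
\sum_\bz h_\bz\log\frac{e}{w_\bz}=\sum_\bz H_n(\bz)\Phi(w_\bz)\ll n\Theta.
\end{equation}
Call $\bz$ \textit{heavy} if $h_\bz\geq e^{-(d+1)n^\gamma}$, and \textit{light} otherwise. Since $h_\bz\leq H_n(\bz)$ and $\Lambda_n$ is Lipschitz, \eqref{eq:volume} gives
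\begin{equation}\label{eq:light}
\sum_{\bz\text{ light}}h_\bz\ll\int\min\{H_n,e^{-(d+1)n^\gamma}\}\dd\by\ll e^{-n^\gamma}.
\end{equation}

\textit{Step 2: the range $n_1\leq k\leq n$.} For heavy $\bz$, define
$$b_k^\bz:=\log h_\bz-2(d+1)(n-k+1)^\gamma.$$
We have $(b_k^\bz)_-\ll n^\gamma$ and $k\geq n/2$, so $\ee_k\ll(n-k+1)^{\gamma-1}$. Thus Lemma \ref{lemma:ballot} applies to $\nu_k^\bz$, with constants that do not depend on $\bz$. We mark the quantities in that lemma by a superscript $\bz$.

The measure $\nu_n^\bz$ is carried by $Q_\bz$, where $X_n^\bz\leq\log(1/w_\bz)+C$. Hence $D_n^\bz\ll n^{-1}h_\bz\log(e/w_\bz)$. Next, put $m=n-k$. By Lemma \ref{lemma:comparison}(iv),
$$u_m^\bz(\by)\leq\min\{1,\rho^m\p(\by+\bS_m\in Q_\bz)\}\ll\min\{1,H_m(\bz-\by)\}.$$
Moreover $H_k(K_2-X_k^\bz)_+\ll e^{b_k^\bz}$, because $e^x(K_2-x)_+$ is bounded. So \eqref{eq:volume} yields
$$R_k^\bz\ll\frac{e^{b_k^\bz}}{n}\int u_m^\bz\dd\by\ll\frac{h_\bz}{n}\,e^{-m^\gamma}.$$
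These bounds are summable in $m$, and Lemma \ref{lemma:ballot} gives
\begin{equation}\label{eq:onecube}
D_{n_1}^\bz+\bigg(\sum_{k=n_1}^n\Big(\frac{|\nu_k^\bz|}{k}\Big)^3\bigg)^{1/3}\ll\frac{h_\bz}{n}\log\frac{e}{w_\bz}.
\end{equation}
For light $\bz$, the $\ell^3$ norm in \eqref{eq:onecube} is $\ll h_\bz$. By the triangle inequality, \eqref{eq:cubes}, and \eqref{eq:light},
\begin{equation}\label{eq:late}
\bigg(\sum_{k=n_1}^n\Big(\frac{|\nu_k|}{k}\Big)^3\bigg)^{1/3}\ll\Theta+e^{-n^\gamma}.
\end{equation}
This proves the proposition if $k_0\geq n_1$.

\textit{Step 3: the range $k_0\leq k\leq n_1$.} We apply Lemma \ref{lemma:ballot} to $\nu_k$ with $b_k:=-(d+1)k^\gamma$, for which $\ee_k\ll k^{\gamma-1}$. Writing $(K_2-X_k)_+=\int_0^\infty\bone_{\{X_k<K_2-t\}}\dd t$, we get from \eqref{eq:volume} that
$$R_k\leq e^{K_2}\int_0^\infty\!\!\int\min\{H_k,e^{-t-(d+1)k^\gamma}\}\dd\by\dd t\ll e^{-k^\gamma}.$$
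It remains to bound $D_{n_1}$. By \eqref{eq:cubes} and $\Theta\leq1$, we have $h_\bz\ll n$. Since $n-n_1+1\geq n_1$, every heavy $\bz$ satisfies
$$X_{n_1}-X_{n_1}^\bz=b_{n_1}^\bz-b_{n_1}\leq\log h_\bz-(d+1)n_1^\gamma\leq C.$$
For light $\bz$ we use the bound $1+(X_{n_1})_+\ll n_1$. Together with \eqref{eq:cubes}--\eqref{eq:onecube}, this gives
$$D_{n_1}\ll\sum_{\bz\text{ heavy}}D_{n_1}^\bz+\sum_{\bz\text{ light}}h_\bz\ll\Theta+e^{-n^\gamma}.$$
By Lemma \ref{lemma:ballot}, the $\ell^3$ norm of $|\nu_k|/k$ over $k_0\leq k\leq n_1$ is
$$\ll\Theta+\sum_{k\geq k_0}e^{-k^\gamma}\ll\Theta+e^{-k_0^\gamma/2}.$$
Combining this with \eqref{eq:late} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soft}(i)]
By Lemma \ref{lemma:comparison}(iv), $u_n^\varphi(\z)=a_0\leq a_1\leq\dots\leq a_n\leq n\Theta$. Let $k_0=\lceil8\log^3(e/\Theta)\rceil$. As $\gamma>1/3$, we have $e^{-k_0^\gamma/2}\leq\Theta$. If $k_0\leq n$, then Proposition \ref{prop:mass} gives $a_0\leq a_{k_0}\ll k_0\Theta$. If $k_0>n$, then $a_0\leq n\Theta\leq k_0\Theta$.
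\end{proof}

In particular, for all $n\geq1$ and all $\theta$-regular $\varphi$,
\begin{equation}\label{eq:sqrt}
u_n^\varphi(\z)\ll\Theta_n(\varphi)^{1/2}.
\end{equation}

\section{Proof of the lower bound of the hitting probability}\label{sec:LB}

Recall $a_k$ and $J_k$ from \eqref{eq:aJ}. We first compare $J_k$ with $J_{k+1}$, and then sum the errors.

\begin{lemma}[almost monotonicity of the entropy]\label{lemma:monotone}
Let $\varphi$ take values in $(0,1]$. For $1\leq k<n$ and every $j\geq1$,
$$J_k\geq J_{k+1}+\frac{\Phi(a_{k+1})}{k(k+1)}-\frac{C(1+\log j)}{k}\,(a_{k+1}-a_k)-\frac{Ca_{k+1}}{jk}.$$
\end{lemma}

\begin{proof}
Write $u=u_{n-k-1}^\varphi$ and $a=a_{k+1}$, and let $U=\sP u(\bS_k)$. Then $u_{n-k}^\varphi(\bS_k)=F(U)$. The variable $W=\rho^{k+1}u(\bS_{k+1})$ is symmetric in the increments and has mean $a$. Its conditional expectation given the first $k$ increments is $W_k=\rho^{k+1}U$. Directly from the definitions,
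\begin{align*}
\rho^{k+1}\,\E[\Phi(u(\bS_{k+1}))]&=(k+1)\,a\log\rho+\Phi(a)-\Ent(W),\\
\rho^k\,\E[\Phi(\rho U)]&=k\,a\log\rho+\Phi(a)-\Ent(W_k).
\end{align*}
Divide these identities by $k+1$ and $k$ respectively. Lemma \ref{lemma:han} then gives
\begin{equation}\label{eq:linearstep}
\frac{\rho^k}{k}\,\E[\Phi(\rho U)]\geq J_{k+1}+\frac{\Phi(a)}{k(k+1)}.
\end{equation}
It remains to replace $\rho U$ by $F(U)$. The function $\Phi$ is concave on $[0,\infty)$, with $\Phi'(s)=\log(1/s)$. By \eqref{eq:F}, for $s\in(0,1]$,
\begin{align*}
\Phi(\rho s)-\Phi(F(s))\leq(\rho s-F(s))\log\frac1{F(s)}&\ll(1+\log j)(\rho s-F(s))+s^2\Big(\log\frac1{js}\Big)_+\\
&\leq(1+\log j)(\rho s-F(s))+\frac sj.
\end{align*}
Since $\rho^k\,\E[\rho U-F(U)]=a_{k+1}-a_k$ and $\rho^k\,\E[U]\leq a_{k+1}$, the lemma follows from \eqref{eq:linearstep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soft}(ii)]
The map $t\mapsto\Theta_n(t\varphi)$ is continuous on $[0,1]$, vanishes at $0$, and is at least $t\,\Theta_n(\varphi)$ by \eqref{eq:Phi}. Decreasing $\varphi$ decreases $u_n^\varphi$. So we may assume that
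$$\Theta_n(\varphi)=1\qquad\text{and}\qquad\varphi\leq1/K_1.$$
Then $J_n=1$ and $a_n\log(eK_1)\leq n$. By Proposition \ref{prop:mass},
\begin{equation}\label{eq:l3}
\sum_{k=1}^n\Big(\frac{a_k}{k}\Big)^3\ll1,
\end{equation}
with a constant that does not depend on $K_1$. In particular $a_k\ll k$, so that $\Phi(a_k)\geq-Ca_k\log(k+1)$.

Let $k_0$ be a large constant, and suppose first that $n\geq2k_0$. Put
$$j_k:=1+\min\{k,n-k\},\qquad g_k:=\frac{1+\log j_k}{j_k},\qquad\omega_k:=\frac{1+\log j_k}{k}.$$
The function $(1+\log j)/j$ is decreasing for $j\geq1$, and $j_k\leq k+1$. Hence
$$\frac{\log(k+2)}{k}+\frac1{j_k}\ll g_{k+1},\qquad|\omega_{k-1}-\omega_k|\ll\frac{g_k}{k},\qquad\omega_{n-1}\ll\frac{g_n}{n}.$$
Summation by parts therefore gives
$$\sum_{k=k_0}^{n-1}\omega_k(a_{k+1}-a_k)\leq\omega_{n-1}a_n+\sum_{k=k_0+1}^{n-1}(\omega_{k-1}-\omega_k)\,a_k\ll\sum_{k=k_0}^ng_k\frac{a_k}{k}.$$
We apply Lemma \ref{lemma:monotone} with $j=j_k$ and sum over $k_0\leq k<n$. The result is
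$$J_{k_0}\geq1-C\sum_{k=k_0}^ng_k\frac{a_k}{k}.$$
For the terms with $k\leq n-k_0$ we use H\"older's inequality and \eqref{eq:l3}. For the last $k_0$ terms we use $g_k\leq1$ and $a_k/k\leq2a_n/n$. This yields
$$J_{k_0}\geq1-C\bigg(\sum_{j>k_0}\Big(\frac{1+\log j}{j}\Big)^{3/2}\bigg)^{2/3}-\frac{Ck_0}{\log(eK_1)}.$$
Choosing first $k_0$ and then $K_1$ large, we obtain $J_{k_0}\geq1/2$.

If $n<2k_0$, we use $J_n=1$ instead. In both cases $J_k\geq1/2$ for some $1\leq k\leq2k_0$. By Jensen's inequality, $\Phi(\E[u_{n-k}^\varphi(\bS_k)])\geq\rho^{-2k_0}/2$, and so $\E[u_{n-k}^\varphi(\bS_k)]\gg1$. Lemma \ref{lemma:comparison}(iv) now gives $u_n^\varphi(\z)\gg1$.
\end{proof}

\section{Proof of the asymptotics of FPT}\label{sec:FPT}

In this section we assume (A1)--(A4). Note that (A5) implies (A4).

\subsection{From soft targets to step functions}

A \textit{step function} is a function $w=\sum_\bz w_\bz\bone_{Q_\bz}$ with $w_\bz\in[0,1]$, not all zero. We define its enlargement $w^{(r)}$, which is again a step function, and its softening $w^{[\theta]}$, which is $\theta$-regular, by
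$$w^{(r)}_\bz:=\max_{\n{\bz'-\bz}\leq r}w_{\bz'},\qquad w^{[\theta]}(\by):=\sup_\bz w_\bz\,e^{-\theta\dist(\by,Q_\bz)}.$$
Both are at least $w$. Write $\pi_n(\bz):=\E[Z_n(Q_\bz)]$. The next lemma is proved in Appendix \ref{app:harnack}.

\begin{lemma}[Harnack inequality]\label{lemma:harnack}
There are $\delta,L,n_0>0$ such that if $n\geq n_0$, $\pi_n(\bz)\geq e^{-\delta n}$, and $\n{\bz'-\bz}\leq\delta n$, then $\pi_n(\bz')\geq e^{-L\n{\bz'-\bz}}\pi_n(\bz)$.
\end{lemma}

\begin{lemma}[cost of softening]\label{lemma:soften}
There are $\theta,\delta_1>0$ such that $\Theta_n(w^{[\theta]})\ll\Theta_n(w)+e^{-\delta_1n}$ for all step functions $w$ and all $n\geq1$.
\end{lemma}

\begin{proof}
We may assume that $n\geq n_0$. Fix $\theta$ with $\theta/2>L$ and $\theta\delta/2>\log\rho$. By \eqref{eq:Phi},
$$n\,\Theta_n(w^{[\theta]})\ll\sum_\bz\pi_n(\bz)\sup_{\bz'}\Phi(w_{\bz'})\,e^{-\theta\n{\bz'-\bz}/2}.$$
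By \eqref{eq:tail}, the points $\bz$ with $\pi_n(\bz)<e^{-\delta n}$ contribute $\ll e^{dn^\gamma-\delta n}+e^{-n}$. The part of the supremum over $\n{\bz'-\bz}>\delta n$ contributes at most $\rho^ne^{-\theta\delta n/2}$. Both are exponentially small. By Lemma \ref{lemma:harnack}, the rest is at most
$$\sum_{\bz'}\pi_n(\bz')\Phi(w_{\bz'})\sum_\bz e^{(L-\theta/2)\n{\bz'-\bz}}\ll n\,\Theta_n(w).$$
This completes the proof.
\end{proof}

\begin{proposition}\label{prop:step}
There are $K_3,r_1,c>0$ such that for all step functions $w$ and all $n\geq1$:
\begin{itemize}
\item[(i)] $u_n^w(\z)\ll\Theta_n(w)^{1/2}$;
\item[(ii)] if $\Theta_n(w)\geq K_3$, then $u_n^{w^{(r_1)}}\geq c$ on $Q_\z$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\theta,\delta_1$ be as in Lemma \ref{lemma:soften}.

(i) If $\Theta_n(w)\geq e^{-\delta_1n}$, apply \eqref{eq:sqrt} to $w^{[\theta]}\geq w$. Otherwise $u_n^w(\z)\leq n\,\Theta_n(w)\ll\Theta_n(w)^{1/2}$.

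(ii) Let $K_3$ be the constant $K_1$ of Theorem \ref{thm:soft} for the parameter $2\theta$. After multiplying $w$ by a number in $(0,1]$, we may assume that $\Theta_n(w)=K_3$. Then $\Theta_n(w^{[2\theta]})\geq K_3$ and $\Theta_n(w^{[\theta]})\ll1$. For every $r>0$,
$$w^{[2\theta]}\leq w^{(r+\sqrt d)}+e^{-\theta r}w^{[\theta]}.$$
By Theorem \ref{thm:soft}(ii) and Lemma \ref{lemma:comparison}(iii), the hitting probability of $w^{[2\theta]}$ is $\gg1$ on $Q_\z$. The function $e^{-\theta r}w^{[\theta]}$ is $\theta$-regular. By \eqref{eq:Phi}, \eqref{eq:sqrt}, and Lemma \ref{lemma:comparison}(iii), its hitting probability is $\ll e^{-\theta r/4}$ on $Q_\z$. Neither constant depends on $r$. We take $r$ large and use Lemma \ref{lemma:comparison}(i).
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:borel}}

We use two classical local limit theorems for a centered non-lattice walk with finite variance. By Stone's theorem \cite{Stone}, for a fixed cube or ball $Q$ and a fixed $L$, all large $j$ satisfy
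\begin{equation}\label{eq:stone}
\sup_\by\p(\bS_j\in\by+Q)\ll j^{-d/2},\qquad\inf_{\n{\by}\leq L\sqrt j}\p(\bS_j\in\by+Q)\gg j^{-d/2}.
\end{equation}
If the increments have a bounded density, then the same bounds hold for the density of $\bS_j$ (Theorem 19.1 of \cite{BR}).

\begin{lemma}[geometric growth]\label{lemma:growth}
For every $r\geq0$ there are $j_0(r)\geq1$ and $c(r)>0$ such that for all step functions $w$, all $j\geq j_0(r)$, and all $n\geq1$,
$$\sP^jw\geq c(r)\,j^{-d/2}w^{(r)}\qquad\text{and}\qquad\Theta_{n+j}(w)\geq\rho^{j/2}\,\Theta_n(w^{(r)}).$$
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:stone}. Applying it to the step function $\Phi\circ w$ gives
$$\Theta_{n+j}(w)\geq\frac{n}{n+j}\,c(r)\,j^{-d/2}\rho^j\,\Theta_n(w^{(r)}).$$
Since $n/(n+j)\geq1/(j+1)$, the second bound holds for large $j$.
\end{proof}

By \eqref{eq:stone}, $\Theta_n(w)\to\infty$ for each step function $w$. So $t_w:=\min\{n\geq1:\Theta_n(w)\geq1\}$ is finite.

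\begin{proposition}\label{prop:fpt}
Consider a family of pairs $(A,w)$, where $A$ is a Borel set and $w$ is a step function. Suppose that, with constants that are uniform over the family:
\begin{itemize}
\item[(a)] $\sP\bone_A\ll\sP w^{(r_0)}$ for some $r_0$;
\item[(b)] $\sP^{j_1}\bone_A\gg w^{(r_1)}$ for some $j_1$, where $r_1$ is as in Proposition \ref{prop:step}.
\end{itemize}
Then \eqref{eq:main} holds uniformly over the family, with $t_w$ in place of $t_A$.
\end{proposition}

\begin{proof}
Let $K>j_0(r_0)$ and $1\leq n\leq t_w-K$, and put $j=t_w-1-n$. By (a), Lemma \ref{lemma:comparison}(ii), Proposition \ref{prop:step}(i), and Lemma \ref{lemma:growth},
$$\p(Z_n(A)>0)\ll\Theta_n(w^{(r_0)})^{1/2}\leq\rho^{-j/4}\,\Theta_{t_w-1}(w)^{1/2}\leq\rho^{-j/4}.$$
Summing over $n$ gives $\p(\tau_A\leq t_w-K)\ll\rho^{-K/4}$. As $\p(S)>0$, this proves the first half of \eqref{eq:main}.

For the second half, fix $R>0$ and let $U_R:=\bigcup_{\n{\bz}\leq R}Q_\bz$. If $\n{\bz}\leq R$, then the translate $w'=w(\cdot+\bz)$ satisfies $(w')^{(R)}\geq w$. By Lemma \ref{lemma:growth}, there is $j_2(R)$ such that $\Theta_m(w')\geq K_3$ for all $m\geq t_w+j_2(R)$. For these $m$, Proposition \ref{prop:step}(ii) shows that $u_m^{w^{(r_1)}}\geq c$ on $U_R$. By (b) and Lemma \ref{lemma:comparison}(iv), we have $u_{j_1}^{\bone_A}\gg w^{(r_1)}$. Lemma \ref{lemma:comparison}(ii) then gives
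$$u_m^{\bone_A}\geq c_*\quad\text{on }U_R,\qquad\text{for all }m\geq t_w+j_1+j_2(R),$$
where $c_*\in(0,1)$ depends on neither $R$ nor $(A,w)$. Now condition on generation $\ell$. For $n\geq t_w+j_1+j_2(R)+\ell$,
$$\p(\{Z_n(A)=0\}\cap S)\leq\E\big[(1-c_*)^{Z_\ell(U_R)}\bone_{\{Z_\ell(\R^d)>0\}}\big].$$
The right side tends to zero as $R\to\infty$ and then $\ell\to\infty$, because the population almost surely either dies out or tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assumptions are invariant under a dilation of space. So we may suppose that $A$ is a union of balls of radius $2\sqrt d$. Let $w_\bz=1$ if $Q_\bz\subseteq A$, and $w_\bz=0$ otherwise. Then $w\leq\bone_A\leq w^{(r_0)}$ with $r_0=4\sqrt d$. This gives (a) of Proposition \ref{prop:fpt}, and (b) follows from Lemma \ref{lemma:growth}. The same lemma shows that for $j\geq j_0(r_0)$,
\begin{equation}\label{eq:growthA}
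\Theta_{n+j}(\bone_A)\geq\Theta_{n+j}(w)\geq\rho^{j/2}\,\Theta_n(\bone_A).
\end{equation}
Hence $t_A\leq t_w\leq t_A+j_0(r_0)$, and Proposition \ref{prop:fpt} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}]
Let $w_\bz=|A\cap Q_\bz|$, so that $t_w=t_A^*$. Write $B(\by,r)$ for the closed ball of radius $r$ around $\by$. By (A5) and Fubini's theorem,
$$\sP\bone_A(\by)=\int_Af(\by'-\by)\dd\by'\leq C\,\E\big[|A\cap B(\by+\bxi,C)|\big]\ll\sP w^{(r_0)}(\by)$$
for a suitable $r_0$. This is (a). The density $f$ is bounded, so for some $j_1$ the density of $\bS_{j_1}$ is bounded below on $B(\z,r_1+\sqrt d)$. This gives (b), and Proposition \ref{prop:fpt} applies.
\end{proof}

\begin{remark}\label{rem:use}
By \eqref{eq:growthA}, if $\E[Z_n(A)]\asymp n$ for a thick set $A$, then $t_A=n+O(1)$. In the same way, $\Theta_n(w)\asymp1$ implies $t_w=n+O(1)$. So to apply the theorems it is enough to estimate the first moment at a single time, up to constant factors.
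\end{remark}

\section{Further discussions}\label{sec:discussions}

\subsection{Targets with varying shapes: proof of Corollaries \ref{coro:formula} and \ref{coro:conj}}

Assumption (A6) implies (A2)--(A4). Indeed, $\n{\bxi}$ has an exponential moment, the support of $\bxi$ contains a sphere of positive radius, and hyperplanes that miss the origin have probability zero.

Let $\widetilde\p$ be the law under which the increments are tilted by $e^{c_2\xi}$. They are then non-lattice, with finite variance and mean $c_1\be_1$, where $\be_1=(1,0,\dots,0)$. By rotational invariance, for a fixed $r>0$,
$$\E[Z_n(B(\by,r))]\asymp e^{c_2(c_1n-\n{\by})}\,\widetilde\p\big(\bS_n\in B(\n{\by}\be_1,r)\big).$$
So \eqref{eq:stone} gives, for large $n$,
\begin{equation}\label{eq:ball}
\E[Z_n(B(\by,r))]\ll n^{-d/2}e^{c_2(c_1n-\n{\by})},
\end{equation}
with a matching lower bound when $|\n{\by}-c_1n|\ll\sqrt n$. The same estimates follow for open balls and for unit cubes.

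\begin{proof}[Proof of Corollary \ref{coro:formula}]
Let $h=\dist(\z,A)$, and let $T$ be the deterministic term in \eqref{eq:formula}. Take a maximal family of disjoint open unit balls contained in $A$, with centers $\by_i$. The balls of radius $4$ with the same centers cover $A$. Hence the integral in \eqref{eq:formula} is comparable to $\sum_i\n{\by_i}^{-(d+2)/2}e^{-c_2\n{\by_i}}$. Some center has norm at most $h+4$, and there are $\ll r^d$ centers of norm at most $r$. It follows that $T=h/c_1+O(\log h)$, and that the centers of norm larger than $h+\sqrt h$ make a negligible contribution.

Let $n=\lceil T\rceil$. By \eqref{eq:ball}, these far centers are also negligible in $\E[Z_n(A)]$, and for the other centers \eqref{eq:ball} is sharp. Therefore
$$\frac{\E[Z_n(A)]}{n}\asymp e^{c_1c_2n}\,h^{-\frac{d+2}{2}}\sum_ie^{-c_2\n{\by_i}}\asymp1.$$
We conclude by Theorem \ref{thm:main} and Remark \ref{rem:use}.
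\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:conj}]
(i) All points of $A$ have norm $x+O(1)$. So the integral in \eqref{eq:formula} is $\asymp c(x)\,x^{-(d+2)/2}e^{-c_2x}$.

(ii) Let $h=x-R$. For a unit vector $\be$ and $0\leq s\leq2R$, the point $(h+s)\be$ lies in the closed ball if and only if $x(h+s)\n{\be-\be_1}^2\leq s(2R-s)$. So $A$ meets the sphere of radius $h+s$ in a cap of area
$$\asymp\Big(\frac{s(2R-s)(h+s)}{x}\Big)^{\frac{d-1}{2}}.$$
Since $Rh/x\asymp\min\{R,h\}$, the integral in \eqref{eq:formula} is $\asymp h^{-(d+2)/2}e^{-c_2h}\min\{R,h\}^{(d-1)/2}$.

(iii) The ball meets at most $2^d$ of the cubes, so $\sum_\bz\Phi(|A\cap Q_\bz|)\asymp r^d|\log r|$. Let $n$ be the integer part of the asserted centering. Then $|c_1n-x|\ll\sqrt x$. With $w_\bz=|A\cap Q_\bz|$, the two-sided form of \eqref{eq:ball} gives
$$\Theta_n(w)\asymp n^{-\frac{d+2}{2}}e^{c_2(c_1n-x)}\,r^d|\log r|\asymp1.$$
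We conclude by Theorem \ref{thm:borel} and Remark \ref{rem:use}.
\end{proof}

\subsection{Proof of Corollary \ref{coro:max}}

For large $n$ the number $m_n$ is finite, and $\p(\bS_n>m_n)\leq n\rho^{-n}\leq\p(\bS_n\geq m_n)$. The half-line $A=[m_{n-K},\infty)$ satisfies $t_A\leq n-K$. So $\p(M_n<m_{n-K}\mid S)\leq\ee/2$ for large $K$, by the second half of \eqref{eq:main}. The half-line $A'=(m_{n+K},\infty)$ satisfies $\Theta_{n+K}(\bone_{A'})\leq1$, so $t_{A'}\geq n+K-C$ by \eqref{eq:growthA}. The first half of \eqref{eq:main} then gives $\p(M_n>m_{n+K}\mid S)\leq\ee/2$ for large $K$.

\subsection{An example without a critical tilt}

The same threshold can produce a logarithmic term that has nothing to do with the dimension. Let $\bxi$ have density proportional to $e^{-\n{\by}}(1+\n{\by})^{-b}$ on $\R^d$, with $b>d+2$. Put $v=\log(\rho\,\E[e^\xi])$ and $\bar v=\E[\xi e^\xi]/\E[e^\xi]$. Assume (A1), and suppose that $\rho$ is so large that $v>\bar v$. Then, conditioned upon survival,
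\begin{equation}\label{eq:example}
\tau_{B_x}=\frac{x+b\log x}{v}+O_\p(1).
\end{equation}
This is a $d$-dimensional counterpart of the centering found in \cite{BHM}.

To see \eqref{eq:example}, let $n$ be the integer part of the centering, and now let $\widetilde\p$ denote the tilt by $e^\xi$. The tilted density is $\asymp e^{y_1-\n{\by}}(1+\n{\by})^{-b}$, and it has finite variance. We have $\E[Z_n(B_x)]\asymp e^{vn-x}\,\widetilde\p(\bS_n\in B_x)$ and $e^{vn-x}\asymp n^b$. By Remark \ref{rem:use}, it suffices to show that $\widetilde\p(\bS_n\in B_x)\asymp n^{1-b}$.

Fix a small $\ee>0$. The probability that a given jump has norm larger than $\ee n$ and $\bS_n\in B_x$ is $\ll n^{-b}$, by conditioning on the other jumps. Since $x-\bar vn\asymp n$, the probability of reaching $B_x$ with no such jump is $\ll n^{-b}$ for small $\ee$, by the Fuk--Nagaev inequality \cite{Nagaev}. Conversely, with probability $\gg1$, the other $n-1$ jumps have norm at most $\ee n$ and their sum is within $O(\sqrt n)$ of its mean. The jump needed to land in $B_x$ then has first coordinate $(v-\bar v+o(1))n$ and transverse part $O(\sqrt n)$, where the tilted density is $\gg n^{-b}$. The $n$ choices of this jump give disjoint events, which proves the lower bound.

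\subsection{On the assumptions}\label{sec:assumptions}

\textbf{The role of (A4).}
The following example goes back to Bramson \cite{BramsonBRW}. Let $d=1$, and let $\xi$ be centered, non-lattice, and finitely valued. Suppose that its largest value is $1$ and has probability exactly $1/\rho$. Take $A=[x,\infty)$. Paths with exactly two smaller jumps give $\E[Z_n(A)]\gg n^2$ for $n=\lceil x\rceil+C$, so $t_A\leq x+O(1)$. On the other hand, the descendants of a particle that use only maximal jumps form a critical branching process, which dies out. Hence for each $i$, only finitely many particles have made at most $i$ smaller jumps. So $n-M_n\to\infty$ on $S$, and $\tau_A-t_A\to\infty$ as $x\to\infty$.

\textbf{Heavier tails.}
Assumption (A2) ensures that the logarithm of the volume explored in $k$ generations is $O(k^\gamma)$ with $\gamma<1/2$. This is what allows the barriers in Section \ref{sec:UB} to satisfy \eqref{eq:barrier}. For polynomial tails that logarithm is of order $k$, and our proof does not apply. The threshold \eqref{eq:tA} is consistent with the known behavior for regularly varying tails \cite{Durrett}. We do not know whether Theorem \ref{thm:main} holds for all jump laws satisfying (A3) and (A4) with, say, a finite variance.

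\appendix

\section{Index of frequently used notation}\label{app:notation}

\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
$\rho$, $\bxi$, $\bS_n$ & Mean offspring number, jump, and associated random walk\\
$Z_n(A)$, $\tau_A$, $S$ & Number of particles in $A$, first passage time, and survival event\\
$t_A$, $t_A^*$, $t_w$ & Thresholds for thick sets, Borel sets, and step functions\\
$\Phi$, $\Theta_n$ & $\Phi(s)=s\log(e/s)$, and the functional \eqref{eq:Theta}\\
$u_n^\varphi$, $F$, $\sP$ & Hitting probability, with $u_{n+1}^\varphi=F(\sP u_n^\varphi)$\\
$a_k$, $J_k$ & Mass and entropy, defined in \eqref{eq:aJ}\\
$H_k$, $\Lambda_k$, $\sT_k$ & Smoothed mean density, its logarithm, and the backward kernel\\
$\nu_k$ & The measure with density $H_ku_{n-k}^\varphi$\\
$\gamma$, $\alpha$ & Exponents fixed in \eqref{eq:exponents}\\
$Q_\bz$, $\pi_n(\bz)$ & Unit cube at $\bz\in\Z^d$, and $\E[Z_n(Q_\bz)]$\\
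$w^{(r)}$, $w^{[\theta]}$ & Enlargement and softening of a step function\\
\bottomrule
\end{tabular}
\end{center}

\section{A Harnack inequality for the random walk}\label{app:harnack}

We prove Lemma \ref{lemma:harnack}. The idea is to move the endpoint of the walk by resampling a bounded number of its increments.

Let $\Sigma$ be the support of $\bxi$, let $\mathcal D$ be its closed convex hull, and let $\Sigma_j$ be the support of $\bS_j$. By (A3), the group generated by $\Sigma-\Sigma$ is dense in $\R^d$. In particular $\mathcal D$ has nonempty interior. Call a $j$-tuple of points of $\Sigma$ \textit{flexible} if every point within distance $\sqrt d+1$ of its sum is within distance $1/4$ of $\Sigma_j$. A tuple that contains a flexible sub-tuple is flexible.

\begin{lemma}\label{lemma:flex1}
Let $\mathcal K$ be a compact subset of the interior of $\mathcal D$. For all large $N$, every $N$-tuple of points of $\Sigma$ with mean in $\mathcal K$ is flexible.
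\end{lemma}

\begin{proof}
Choose a finite set $\Gamma\subseteq\Sigma$ such that $\mathcal K$ lies in the interior of the convex hull of $\Gamma$, and such that every point of $\R^d$ is within $1/5$ of the group $G$ generated by $\Gamma-\Gamma$. By compactness, there is $c>0$ such that every point of $\mathcal K$ is a convex combination $\sum_{\ba\in\Gamma}t_\ba\ba$ with all $t_\ba\geq c$.

Write the mean of the tuple in this way, and round the numbers $Nt_\ba$ to integers $N_\ba$ with sum $N$. A point $\by$ within $\sqrt d+1$ of the sum of the tuple is at bounded distance from $\sum_\ba N_\ba\ba$. So $\by-\sum_\ba N_\ba\ba$ is within $1/4$ of a member of a fixed finite subset of $G$. Adding this member changes the $N_\ba$ by bounded amounts and preserves their sum. For large $N$ they remain nonnegative, and so they define a point of $\Sigma_N$ within $1/4$ of $\by$.
\end{proof}

\begin{lemma}\label{lemma:flex2}
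There is $\delta_0>0$ such that $\p((\bxi_1,\dots,\bxi_j)\text{ is not flexible})\ll\rho^{-j}e^{-3\delta_0j}$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the family of hyperplanes in (A4), which may be empty. It is closed in the space of hyperplanes. The map $\Pi\mapsto\p(\bxi\in\Pi)$ is upper semicontinuous and tends to zero as $\Pi$ moves to infinity. Hence there are $q,\eta>0$ with $q+2\eta<1/\rho$ and $\p(\bxi\in\Pi)\leq q$ for all $\Pi\in\mathcal H$. Choose $R$ with $\p(\n{\bxi}>R)\leq\eta$, and write $B=B(\z,R)$.

The members of $\mathcal H$ that meet $B(\z,R+1)$ form a compact family $\mathcal H_R$. Each of them is the middle of an open slab of probability at most $q+\eta$. By compactness, there are $\ee\in(0,1)$ and sets $U_1,\dots,U_l$, with $l\geq1$ and $\p(\bxi\in U_i)\leq q+\eta$, such that for every $\Pi\in\mathcal H_R$ the set $\{\by\in B:\dist(\by,\Pi)\leq\ee\}$ lies in some $U_i$. This remains true when $\ee$ is decreased.

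The probability that at most $\ee j$ of the increments lie in $B\setminus U_i$ is at most $\binom{j}{\lfloor\ee j\rfloor}(q+2\eta)^{(1-\ee)j}$. For small $\ee$ and $\delta_0$ this is at most $\rho^{-j}e^{-3\delta_0j}$.

Suppose instead that, for every $i$, more than $\ee j$ increments lie in $B\setminus U_i$. Consider the sub-tuple of all increments in $B$. Its length exceeds $\ee j$. The distance to a hyperplane of $\mathcal H$ is an affine function on $\mathcal D$, so the mean of the sub-tuple has distance more than $\ee^2$ from every $\Pi\in\mathcal H_R$. Every boundary point of $\mathcal D$ within distance one of $B$ lies on a member of $\mathcal H_R$. So the mean belongs to the compact set $\{\by\in\mathcal D\cap B:\dist(\by,\partial\mathcal D)\geq\ee^2\}$. For large $j$, Lemma \ref{lemma:flex1} shows that the tuple is flexible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:harnack}]
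By Lemma \ref{lemma:flex2}, we can fix $j$ with $\delta_0j\geq2\log2$, and then $R'$, so that the event
$$E:=\{(\bxi_1,\dots,\bxi_j)\text{ is flexible and }\n{\bS_j}\leq R'\}$$
satisfies $\p(E^{\mathrm c})\leq\rho^{-j}e^{-2\delta_0j}$.

Let $n\geq j$ and $\pi_n(\bz)\geq e^{-\delta_0n}$. The law $\p_\bz:=\p(\,\cdot\mid\bS_n\in Q_\bz)$ has a symmetric density with respect to $\p$, and its relative entropy is at most $n(\log\rho+\delta_0)$. By Lemma \ref{lemma:han}, the law of the first $j$ increments under $\p_\bz$ has relative entropy at most $j(\log\rho+\delta_0)$. Relative entropy decreases when we restrict both laws to the partition $\{E,E^{\mathrm c}\}$. Hence
$$\p_\bz(E^{\mathrm c})\leq\frac{j(\log\rho+\delta_0)+\log2}{\log(1/\p(E^{\mathrm c}))}\leq\frac{\log\rho+3\delta_0/2}{\log\rho+2\delta_0}<1.$$
Thus $\p(E\cap\{\bS_n\in Q_\bz\})\gg\p(\bS_n\in Q_\bz)$.

Let $\n{\bz'-\bz}=1$ and $\mathbf V=\bS_n-\bS_j$. On $E\cap\{\bS_n\in Q_\bz\}$, the center of the cube $Q_{\bz'}-\mathbf V$ is within $\sqrt d+1$ of $\bS_j$. By flexibility, this cube contains an open ball of radius $1/4$ centered at a point of the compact set $\Sigma_j\cap B(\z,R'+\sqrt d+2)$. By compactness, the law of $\bS_j$ gives all such balls mass at least some $c>0$. Since $\mathbf V$ is independent of $\bS_j$,
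$$\p(\bS_n\in Q_{\bz'})=\E\big[\p(\bS_j\in Q_{\bz'}-\mathbf V\mid\mathbf V)\big]\geq c\,\p(E\cap\{\bS_n\in Q_\bz\})\gg\p(\bS_n\in Q_\bz).$$

We have shown that there is $L_0\geq1$ such that $\pi_n(\bz')\geq e^{-L_0}\pi_n(\bz)$ for neighbors $\bz,\bz'$ with $\pi_n(\bz)\geq e^{-\delta_0n}$. Put $L=L_0\sqrt d$ and $\delta=\delta_0/(2L)$. Given $\bz,\bz'$ as in the lemma, join them by a lattice path with at most $\sqrt d\,\n{\bz'-\bz}$ steps and iterate. Along the path, $\pi_n$ stays at least $e^{-\delta n-L\delta n}\geq e^{-\delta_0n}$, so every step is allowed. This completes the proof.
\end{proof}

\end{document}
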